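\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Man}{\mathsf{Man}}
\newcommand{\Dk}{\mathsf{Disc}_k}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\DeclareMathOperator{\emb}{Emb}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Manifold calculus without good covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boavida de Brito and Weiss proved that the $k$th Taylor approximation of a
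presheaf on manifolds is its homotopy sheafification with respect to
$k$-covers. We give a short proof of this theorem. It uses no Riemannian
metric, no good covers and no computation of the homotopy type of a space of
embeddings. The geometric input is that a ball can be shrunk towards its
centre and that two boxes meet in a box or not at all. The argument applies
equally to $k=\infty$, to topological manifolds and to manifolds with boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a continuous contravariant functor from the category $\Man$ of
smooth $d$-manifolds and embeddings to spaces. Manifold calculus
\cite{Wei,BW} approximates $F$ using only its values on the full subcategory
$\Dk$ of disjoint unions of at most $k$ open discs. The approximation is
\[
\sT_kF(M)=\RHom_{\PSh(\Dk)}(\emb(-,M),F),
\]
and it receives a natural map $\eta$ from $F$. The main theorem of
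\cite{BW}, Theorem 1.2 there, characterises this map without mentioning
discs. Write $\sJ_k$ for the Grothendieck topology whose coverings are the
$k$-covers, that is, the families of open sets such that any $k$ or fewer
points lie in a single member.

\begin{thm}[Boavida de Brito--Weiss]\label{main}
For every presheaf $F$ on $\Man$ and every $0\le k\le\infty$, the map
$\eta\colon F\to\sT_kF$ is a homotopy $\sJ_k$-sheafification.
\end{thm}

Two things have to be shown: that $\sT_kF$ is a sheaf, and that sheaves are
determined by their values on $\Dk$. For the first, \cite{BW} identifies
spaces of embeddings of discs with framed configuration spaces. For the
second, it constructs a \emph{good} $k$-cover of each manifold, meaning one
whose finite intersections all lie in $\Dk$. This takes a complete Riemannian
metric, geodesically convex neighbourhoods, the fact that these are
diffeomorphic to $\RR^d$, and a separation estimate which bounds the number of
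components of an intersection. Later proofs were given by Ayala and Francis
for $k=\infty$ \cite[\S2.6]{AF}, and by Arakawa \cite{Ara} as part of a
theory which allows general target $\infty$-categories and includes the
comparison with polynomial functors. Both treatments draw on the localisation
theorem of Ayala and Francis, which compares the discrete and the topological
categories of discs in a manifold.

The proof in this paper needs none of these tools. For the first point, we
cover the space of embeddings itself by open sets, according to where the
centres of the discs land, and then shrink the discs. For the second, we let
intersections have as many components as they like, and apply the sheaf
condition once more to bring the number down to $k$. Three evident covers then
lead from $\Dk$ to all manifolds. Beyond formal category theory and elementary
topology, we use only Segal's lemma on open covers, whose proof is a partition
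of unity.

The individual moves have precedents. Passing from convex sets to open subsets
of $\RR^d$ and then to manifolds is the classical Mayer--Vietoris induction
\cite[Lemma V.9.5]{Bre}. The closest earlier work is \cite[\S1]{Ara}, where
this pattern is applied, with finite disjoint unions of cubes, to Weiss
cosheaves (the case $k=\infty$) on the open subsets of a manifold. Our second
and third covers are essentially those used there. Our first cover is a variant
of the index zero step in the handle induction of \cite[Theorem 5.1]{Wei}.
Shrinking a compact family of discs is a standard device; see for instance
\cite[\S3.2]{KK}. Our contribution is to show that these moves alone prove the
enriched theorem for every $k$. We do not revisit the further
characterisations of sheaves, by good covers and by polynomiality, which are
also obtained in \cite{BW}.

\subsection*{Outline of the paper}
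Section \ref{sec:defs} contains the definitions. The two points above are
settled in sections \ref{sec:shrink} and \ref{sec:covers}, which are
independent of each other. Theorem \ref{main} is deduced in section
\ref{sec:main}, and section \ref{sec:boundary} extends it to manifolds with
boundary.

\subsection*{Conventions}
We fix $d\ge0$ and $0\le k\le\infty$. For $k=\infty$, ``at most $k$'' means
``finitely many''. Manifolds are smooth, Hausdorff, paracompact and of
dimension $d$, and have no boundary until section \ref{sec:boundary}. To make
$\Man$ small one takes submanifolds of $\RR^\infty$, and we freely replace a
manifold by a diffeomorphic one. A \emph{disc} is a manifold diffeomorphic to
$\RR^d$. The empty manifold belongs to $\Dk$. Spaces of embeddings carry the
weak $C^\infty$ topology. An \emph{equivalence} is a weak homotopy equivalence
of spaces, or a map of presheaves which is objectwise such.

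\section{Homotopy sheaves and Kan extensions}\label{sec:defs}

A presheaf is a contravariant functor to spaces which is enriched over spaces.
We write $\PSh(-)$ for the category of presheaves and $\RHom$ for its derived
mapping spaces. Everything we consider is invariant under equivalences. So it
makes no difference whether spaces are topological or simplicial, and we may
work in the associated $\infty$-categories of presheaves
\cite[Proposition 4.2.4.4]{Lur}.

\subsection{Sheaves}
A \emph{$k$-cover} of $M$ is a family $\{U_i\}_{i\in I}$ of open subsets such
that each subset of $M$ with at most $k$ elements lies in some $U_i$. This
applies to the empty subset, so $I\neq\varnothing$. The letter $S$ always
ranges over the non-empty finite subsets of $I$, and
$U_S=\bigcap_{i\in S}U_i$.

\begin{defn}
A presheaf $H$ on $\Man$ is a \emph{homotopy $\sJ_k$-sheaf}, or just a
\emph{sheaf}, if
\[
H(M)\longrightarrow\holim_S H(U_S)
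\]
is an equivalence for every $k$-cover of every $M$. A map $F\to F'$ is a
\emph{local equivalence} if $\RHom(F',H)\to\RHom(F,H)$ is an equivalence for
every sheaf $H$. A \emph{homotopy $\sJ_k$-sheafification} is a local
equivalence whose target is a sheaf.
\end{defn}

These are the notions of \cite[\S\S2--3]{BW}, with each embedding in a
covering family replaced by its image.

\subsection{Kan extensions}
What follows holds for any full subcategory of a small $\infty$-category. Let
$\iota\colon\Dk\to\Man$ be the inclusion. Restriction $\iota^*$ preserves
homotopy colimits, since they are computed objectwise. It therefore has a
homotopy right adjoint $\iota_*$ \cite[Corollary 5.5.2.9]{Lur}:
\begin{equation}\label{adj}
\RHom_{\PSh(\Man)}(F,\iota_*G)\simeq\RHom_{\PSh(\Dk)}(\iota^*F,G),
\end{equation}
naturally in $F$ and $G$. Taking $F$ to be representable and using the Yoneda
lemma gives
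\begin{equation}\label{formula}
\iota_*G(M)\simeq\RHom_{\PSh(\Dk)}(\iota^*\emb(-,M),G).
\end{equation}
Thus $\sT_k=\iota_*\iota^*$. The Taylor approximation $\eta$ is the unit of the
adjunction; at $M$ it is the restriction map
\[
F(M)\simeq\RHom(\emb(-,M),F)\longrightarrow\RHom(\iota^*\emb(-,M),\iota^*F).
\]
If $M$ is in $\Dk$, then $\iota^*\emb(-,M)$ is the presheaf on $\Dk$
represented by $M$. By the Yoneda lemma again,
\begin{equation}\label{unit}
\eta\colon F\to\sT_kF\ \text{ is an equivalence on }\Dk.
\end{equation}

\section{Shrinking discs}\label{sec:shrink}

We use the following classical fact; see \cite[Proposition 4.1]{Seg} or
\cite[Proposition 4G.2]{Hat}.

\begin{lem}[Segal]\label{segal}
If $\{X_i\}_{i\in I}$ is an open cover of a paracompact Hausdorff space $X$,
then $\hocolim_S X_S\to X$ is a homotopy equivalence.
\end{lem}

To recall the reason: a point of the homotopy colimit is a point $x\in X$
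together with a point of the simplex spanned by $\{i: x\in X_i\}$. A
subordinate partition of unity defines a section, and straight lines in the
simplices deform the homotopy colimit onto that section.

\begin{prop}\label{descent}
For $D$ in $\Dk$ and any $k$-cover $\{U_i\}_{i\in I}$ of $M$, the map
\[
\hocolim_S\emb(D,U_S)\longrightarrow\emb(D,M)
\]
is an equivalence.
\end{prop}

\begin{proof}
We may take $D$ to be a disjoint union of at most $k$ copies of the open unit
ball in $\RR^d$. Let $c\subset D$ be the set of centres. For $0<t\le1$ let
$\mu_t\colon D\to D$ be multiplication by $t$ on each ball. For $U$ open in
$M$, put
\[
E(U)=\{e\in\emb(D,M): e(c)\subset U\}.
\]
The sets $E(U_i)$ are open in $\emb(D,M)$, and they cover it because $c$ has
at most $k$ elements. Their finite intersections are the $E(U_S)$. The space
$\emb(D,M)$ is metrisable, so Lemma \ref{segal} shows that
$\hocolim_S E(U_S)\to\emb(D,M)$ is an equivalence. It remains to prove that
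each inclusion $\emb(D,U)\subset E(U)$ is an equivalence.

Let $K$ be a closed ball of any dimension $n\ge0$, and let
\[
f\colon(K,\partial K)\longrightarrow(E(U),\emb(D,U))
\]
be a map of pairs. As $K$ is compact, the set
\[
W=\{x\in D: f(p)(x)\in U\text{ for all }p\in K\}
\]
is open. It contains $c$, so it contains $\mu_r(D)$ for some $r>0$. The maps
$p\mapsto f(p)\circ\mu_t$, with $t$ running from $1$ to $r$, form a homotopy
of maps of pairs, because $\mu_t$ fixes $c$ and carries $D$ into itself. This
homotopy starts at $f$ and ends at a map into $\emb(D,U)$. Hence the pair
$(E(U),\emb(D,U))$ is $n$-connected for all $n$.
\end{proof}

\begin{cor}\label{issheaf}
For every presheaf $G$ on $\Dk$, the presheaf $\iota_*G$ is a sheaf.
\end{cor}

\begin{proof}
By Proposition \ref{descent}, $\iota^*\emb(-,M)$ is the homotopy colimit of
the presheaves $\iota^*\emb(-,U_S)$. Apply $\RHom(-,G)$, which turns homotopy
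colimits into homotopy limits, and use \eqref{formula}.
\end{proof}

\section{Three covers}\label{sec:covers}

\begin{prop}\label{detect}
A map of sheaves $\phi\colon H\to H'$ which is an equivalence on $\Dk$ is an
equivalence.
\end{prop}

\begin{proof}
Let $\sE$ be the class of manifolds $M$ for which $H(M)\to H'(M)$ is an
equivalence. It contains $\Dk$ and is invariant under diffeomorphism. Since
$H$ and $H'$ are sheaves and homotopy limits preserve equivalences, we have:
\begin{itemize}
\item[$(*)$] if $M$ has a $k$-cover which is closed under pairwise
intersection and whose members are in $\sE$, then $M$ is in $\sE$.
\end{itemize}
We apply $(*)$ three times.

\smallskip
(1) \emph{Every finite disjoint union of discs is in $\sE$.} Cover it by all
unions of at most $k$ of its components. This is a $k$-cover, it is closed
under intersection, and its members are in $\Dk$.

\smallskip
(2) \emph{Every open subset $M$ of $\NN\times\RR^d$ is in $\sE$.} A \emph{box}
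is a set $\{n\}\times(a_1,b_1)\times\dots\times(a_d,b_d)$ with $a_l<b_l$ for
all $l$. Cover $M$ by all finite disjoint unions of boxes contained in $M$,
including the empty union. This is a $k$-cover, since finitely many distinct
points have disjoint box neighbourhoods in $M$. It is closed under
intersection, since two boxes are either disjoint or meet in a box. Its
members are in $\sE$ by (1).

\smallskip
(3) \emph{Every manifold $M$ is in $\sE$.} Cover $M$ by all those open subsets
which are diffeomorphic to open subsets of $\NN\times\RR^d$. This is a
$k$-cover, since finitely many distinct points have disjoint coordinate
neighbourhoods. It is closed under intersection, since an open subset of a
member is a member. Its members are in $\sE$ by (2).
\end{proof}

\section{The Taylor approximation as a sheafification}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{issheaf}, $\sT_kF=\iota_*\iota^*F$ is a sheaf. We must show
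that $\eta\colon F\to\sT_kF$ is a local equivalence.

Let $H$ be a sheaf. Then $H\to\sT_kH$ is a map of sheaves, and it is an
equivalence on $\Dk$ by \eqref{unit}. By Proposition \ref{detect} it is an
equivalence. So \eqref{adj} gives a natural equivalence
\[
\RHom_{\PSh(\Man)}(-,H)\simeq\RHom_{\PSh(\Dk)}(\iota^*(-),\iota^*H).
\]
It follows that every map which is an equivalence on $\Dk$ is a local
equivalence. By \eqref{unit}, this applies to $\eta\colon F\to\sT_kF$.
\end{proof}

\begin{cor}
A presheaf $F$ is a sheaf if and only if $\eta\colon F\to\sT_kF$ is an
equivalence. A map $\phi$ of presheaves is a local equivalence if and only if
it is an equivalence on $\Dk$.
\end{cor}

\begin{proof}
The proof above contains everything except the last ``only if''. Suppose
$\phi$ is a local equivalence. Testing it against the sheaves $\iota_*G$ and
using \eqref{adj}, we find that $\RHom(\iota^*\phi,G)$ is an equivalence for
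every $G$. Hence $\iota^*\phi$ is an equivalence.
\end{proof}

\begin{rem}
We have not differentiated anything. The same proof therefore applies word for
word to topological manifolds, with the compact-open topology on spaces of
embeddings and with homeomorphisms in place of diffeomorphisms.
\end{rem}

\section{Boundary case}\label{sec:boundary}

Let $Z$ be a $(d-1)$-manifold without boundary, not necessarily compact or
connected, and put $C=Z\times[0,1)$. As in \cite[\S9]{BW}, the objects of
$\Man^\partial$ are $d$-manifolds whose boundary is identified with $Z$, and
the morphisms are embeddings which are the identity on $Z$. The full
subcategory $\Dk^\partial$ consists of the objects isomorphic to $C\amalg D$
with $D$ in $\Dk$. A $k$-cover is now a family of open sets, each containing
the boundary, such that every set of at most $k$ interior points lies in one
of them. Sheaves and $\sT_k$ are defined as before.

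\begin{thm}
For every presheaf $F$ on $\Man^\partial$, the map $\eta\colon F\to\sT_kF$ is
a homotopy $\sJ_k$-sheafification.
\end{thm}

\begin{proof}
Only Propositions \ref{descent} and \ref{detect} need attention, as the
deduction of the theorem from them is formal.

In Proposition \ref{descent}, replace $D$ by $C\amalg D$ and define $E(U)$ by
the same condition on the centres of $D$. The $E(U_i)$ again form an open
cover, because centres are sent to interior points. The open set $W$ now
contains $Z\cup c$. Choose $r$ as before. Using a partition of unity on $Z$,
choose also a smooth function $\rho\colon Z\to(0,1]$ with
$\{z\}\times[0,\rho(z))\subset W$ for all $z$. Let $\mu$ be the self-embedding
of $C\amalg D$ given by $\mu_r$ on $D$ and by $(z,u)\mapsto(z,\rho(z)u)$ on
$C$. Its image lies in $W$, and the linear isotopy from the identity to $\mu$
fixes $Z\cup c$. Precomposing $f$ with this isotopy finishes the argument.

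For Proposition \ref{detect}, let $\phi\colon H\to H'$ be a map of sheaves
which is an equivalence on $\Dk^\partial$. If $\{U_i\}$ is a $k$-cover of a
manifold $N$ without boundary, then $\{C\amalg U_i\}$ is a $k$-cover of
$C\amalg N$. So $H(C\amalg-)\to H'(C\amalg-)$ is a map of sheaves on $\Man$,
and Proposition \ref{detect} shows that $\phi$ is an equivalence on every
$C\amalg N$.

For general $M$, choose a collar $Z\times[0,1]\subset M$ which is a closed
subset of $M$, and write $C_t=Z\times[0,t)$. Cover $M$ by all sets
$C_t\amalg N$, where $0<t<1$ and $N$ is an open subset of $M$ disjoint from
$C_t$. This is a $k$-cover, since a finite set of interior points misses the
closed set $Z\times[0,t]$ when $t$ is small. It is closed under intersection,
since for $s\le t$ we have
\[
(C_s\amalg N)\cap(C_t\amalg N')=C_s\amalg\bigl(N\cap(C_t\amalg N')\bigr).
\]
We have seen that $\phi$ is an equivalence on each member, so by $(*)$ it is
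an equivalence on $M$.
\end{proof}

\end{document}
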